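# Circuit Quantum Electrodynamics on Hyperbolic Lattices Beyond the Continuum Limit: From Bound States to Collective Emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuum theory predicts that negative curvature limits the size of qubit-photon bound states and softens the onset of spontaneous emission at the band edge. Here we treat infinite hyperbolic lattices without any continuum approximation, on both sides of the edge. We prove that the photonic Green function is analytic in the square root of the detuning from the edge, and that it decays exponentially in space throughout a complex neighborhood of the edge. Curvature thus limits the range of photon-mediated interactions even for qubits that are resonant with propagating photons. In a window at the bottom of the band, we show that the mean-square correlation length equals the curvature radius exactly. We show that the spectrum in this window is purely absolutely continuous and that Fermi's golden rule holds uniformly in time. We find that the fastest collective decay rate of $N$ qubits filling a disk grows as $\log N$. The results hold for every hyperbolic $\{p,q\}$ lattice and its line graph, and they answer a question of Gouëzel and Lalley on random walks.

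---

Networks of superconducting resonators have brought quantum physics in negatively curved space into the laboratory [1,2]. Bienias *et al.* [3] studied qubits coupled to such a network, using a continuum approximation and numerics on finite graphs. They found that the decay length of a photon bound state cannot exceed the curvature radius, and that the continuum spectral density describes the relaxation of a qubit. The lattice spacing of a hyperbolic tiling is fixed by its curvature, however, so the continuum approximation has no tunable small parameter. In this Letter, we derive exact lattice counterparts of both predictions and extend the first one into the photonic band.

Below the band, much is known from the theory of random walks. Gouëzel and Lalley [4,5] proved that the Green function still decays exponentially at the band edge, and that it approaches its edge value as a square root from outside the band. They left open whether this singularity is a branch point (see also Ref. [6]). Such a continuation is available for free groups, whose Green functions are algebraic [7,8], but algebraicity is not expected here [4].

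Inside the band, where spontaneous emission takes place, less is known. Continued-fraction calculations indicate a smooth density of states [9]. Nachmias [10] recently excluded eigenvalues for all $\{p,q\}$ lattices and noted that a theorem of Bordenave [11] bounds the spectral weight of an interval of length $\epsilon$ by $O(1/|\log\epsilon|)$. This still allows a singular continuous spectrum, for which no golden-rule rate need exist. Becker and Oltman [12] obtained absolutely continuous spectrum for the $\{4,5\}$ lattice with a random potential. To our knowledge, the result below is the first to give an interval of absolutely continuous spectrum for clean $\{p,q\}$ lattices.

*System.—* We consider the Hamiltonian of Ref. [3],

$$
\hat H=\Delta\sum_{x\in\mathcal S}\sigma_x^+\sigma_x^-+g\sum_{x\in\mathcal S}(\sigma_x^+a_x+\text{h.c.})-\sum_{x,y}A_{xy}a_x^\dagger a_y, \tag{1}
$$

with qubits on a finite set $\mathcal S$ of sites. The sites lie in the hyperbolic plane with distance $d$ and curvature radius $\kappa$. They form one orbit of a cocompact Fuchsian group $\Lambda$, that is, a discrete group of orientation-preserving isometries with compact quotient. The hopping matrix $A$ is symmetric, nonnegative and $\Lambda$-invariant. It connects the lattice and vanishes for $d(x,y)>a$.

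This class contains all hyperbolic $\{p,q\}$ lattices and their line graphs, with or without further-neighbor hopping of the same sign. The photonic Green function is $G(\omega)=(\omega+A)^{-1}$, and the lower band edge is $E_0=-\|A\|$.

*Continuation through the band edge.—* Write $\omega=E_0-k^2$, so that the physical sheet is $\operatorname{Re}k>0$. Our main result, proved in the Supplemental Material, is the following.

**Theorem.** *There are positive constants $k_0$, $C$ and $\xi_*$, depending only on the lattice, such that every $G_{xy}(E_0-k^2)$ extends holomorphically to the disk $|k|<k_0$. Throughout this disk,*

$$
|G_{xy}|\le C\exp\Big(-\frac{d(x,y)}{2\xi_*}\Big), \tag{2}
$$

$$
G_{xx}=-\gamma_0+\gamma_1k+\gamma_2k^2+\gamma_3k^3+\cdots, \tag{3}
$$

*where all $\gamma_n$ are real and $\gamma_0,\gamma_1>0$.*

For real $k\ge0$, Eq. (2) and the first two terms of Eq. (3) are due to Ref. [4]. The theorem extends them to the second sheet and to the band itself, which is reached at $k=-i\sqrt{\omega-E_0}$. We decrease $k_0$ if necessary so that $\operatorname{Im}G_{xx}(\omega+i0)<0$ on the window

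$$
I=(E_0,\,E_0+k_0^2).
$$

Every symmetric, irreducible, finite-range random walk on $\Lambda$ is of the above form, on an orbit with trivial stabilizer. The theorem therefore settles the branch-point question of Ref. [4] in the generality in which it was raised. As observed there, this gives complete asymptotic expansions of the transition probabilities.

The proof cuts the plane along disjoint geodesics into pieces that branch very slowly. Within one piece, the photon propagator is summable even at the band edge. The singularity then arises only from the self-consistent coupling of the pieces, where it is carried by a single mode.

Equation (3) describes how a bound state dissolves. For one qubit, the energy solves $E_{\rm B}=\Delta+g^2G_{xx}(E_{\rm B})$. Since $G_{xx}$ decreases below the band, a solution with $E_{\rm B}<E_0$ exists exactly when $\Delta<\Delta_c=E_0+g^2\gamma_0$. Near this threshold the condition reads

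$$
\Delta_c-\Delta=g^2\gamma_1k+(1+g^2\gamma_2)k^2+\cdots . \tag{4}
$$

Hence $k$ is analytic in $\Delta$. At $\Delta_c$ the bound state passes onto the second sheet and becomes a virtual state with $k<0$.

*Correlation length.—* On a lattice, the decay rate can depend on direction, and we do not claim that $\xi_*$ equals $\kappa$. The quantity that obeys a universal law is the mean square. A disk of radius $R$ contains of order $e^{R/\kappa}$ sites, so we define $\xi(\omega)$ by

$$
\frac1{\xi}=\frac1\kappa+\sup\Big\{s:\sum_y|G_{xy}(\omega+i0)|^2e^{s\,d(x,y)}<\infty\Big\}. \tag{5}
$$

For an isotropic decay $|G_{xy}|\sim e^{-d/2\xi}$, this is the correlation length of Ref. [3], where the continuum result $\xi\approx\kappa/[1+\sqrt{M(E_0-\omega)}]$ was obtained for $\omega<E_0$, with $M$ an effective mass.

For $\omega$ slightly below $E_0$, we find the same scaling on the lattice:

$$
\frac2a\operatorname{arcosh}\frac{\omega}{E_0}\ \le\ \frac1\xi-\frac1\kappa\ \le\ C\sqrt{E_0-\omega}. \tag{6}
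$$

The lower bound holds for all $\omega<E_0$. Related estimates in the word metric follow from the thermodynamic formalism of Refs. [4,5].

The new regime is the band. Let $\Omega_R$ be the set of sites within distance $R$ of $x$. For each $\omega\in I$ there are positive constants such that, for all large $R$,

$$
c_\omega R\ \le\sum_{y\in\Omega_R}|G_{xy}(\omega+i0)|^2\le\ C_\omega R. \tag{7}
$$

The supremum in Eq. (5) therefore vanishes, and

$$
\xi(\omega)=\kappa\qquad\text{for all }\omega\in I. \tag{8}
$$

This identity has no lattice corrections, however large the tiles are compared with $\kappa$.

*Spectral density and spin relaxation.—* By the theorem, $G_{xx}$ has continuous boundary values on $I$. Stone's formula then shows that the photonic spectrum in $I$ is purely absolutely continuous. The spectral density $j=-2g^2\operatorname{Im}G_{xx}(\omega+i0)$ is given by the convergent series

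$$
j(\omega)=2g^2\sqrt{\omega-E_0}\,\sum_{n\ge0}(-1)^n\gamma_{2n+1}(\omega-E_0)^n. \tag{9}
$$

The continuum expression $j\propto\tanh[\frac\pi2\sqrt{M(\omega-E_0)}]$ has the same structure, a square root times an analytic function. This onset could not be resolved on the finite graphs of Ref. [3]. Equation (9) shows that it is an exact property of the infinite lattice.

Let $\chi(t)$ be the amplitude for a single initially excited qubit to remain excited. For fixed $\Delta\in I$ and small $g>0$, we obtain

$$
\sup_{t\ge0}\Big|\chi(t)-e^{-i[\Delta+g^2G_{xx}(\Delta+i0)]t}\Big|\le C_\Delta\, g^2\log\frac1g. \tag{10}
$$

The population thus decays at the rate $j(\Delta)$, with a controlled error and without a Markov assumption.

*Effective spin models inside the band.—* For several qubits sharing one excitation, $\chi(t)$ is a matrix on $\mathcal S$. Let $G_{\mathcal S}$ be the restriction of $G$ to $\mathcal S$. For $\Delta\in I$ and fixed $\tau=g^2t\ge0$,

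$$
\lim_{g\to0}e^{i\Delta t}\chi(t)=e^{-i\tau G_{\mathcal S}(\Delta+i0)}. \tag{11}
$$

The qubits therefore have flip-flop couplings $g^2\operatorname{Re}G_{xy}$ and a decay matrix $\Gamma_{xy}=-2g^2\operatorname{Im}G_{xy}$. By Eq. (2), both fall off exponentially in every direction. Resonant couplings in the flat plane, by comparison, fall off as $d^{-1/2}$.

Emission nevertheless remains collective, because the number of distant partners grows exponentially. If the $N$ sites of a large disk all carry qubits, the largest eigenvalue of $\Gamma$ obeys

$$
c_\Delta\, g^2\log N\ \le\ \Gamma_{\max}\ \le\ C_\Delta\, g^2\log N. \tag{12}
$$

*Outlook.—* Our proof gives no numerical value for $k_0$, and it does not determine the spectral type outside the window. Reaching the whole band would require a substitute for the positivity that we use at the edge. Our results also concern infinite lattices, so they omit reflections from the boundary of a device. It would be interesting to learn how absorbing boundaries and disorder affect Eqs. (8) and (12), and what the logarithmic enhancement implies for superradiant bursts from many excited qubits.

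---

# Supplemental material

This supplement contains the proofs. In Sec. S.I we cut the lattice into thin pieces, and in Sec. S.II we derive a closed equation for the Green functions of half-planes. In Secs. S.III and S.IV we linearize this equation and solve it near the band edge. In Sec. S.V we complete the proof of the theorem. In Sec. S.VI we derive Eqs. (6), (7) and (12), and in Sec. S.VII we derive Eqs. (10) and (11).

Several ingredients have precedents. Green functions of groups glued along an infinite cyclic subgroup were studied in Ref. [13]. Extracting a square root from a positive irreducible system of equations is a method of Drmota, Lalley [7] and Woods, extended to infinite systems in Ref. [14]. Equation (S3) below plays the role of spectral nondegeneracy in Ref. [15]. Our contribution is a decomposition that turns the lattice problem into such a system, analytic at the band edge and with a compact linearization.

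Throughout, $C$ and $c$ are positive constants that may change from line to line. Inequalities between matrices are entrywise.

## S.I. Decomposition into thin chambers

In this section, we divide the plane into pieces on which the band-edge Green function is summable.

Give each step $u\to v$ of a walk the weight $rA_{uv}$, and let $W_{xy}(r)=\sum_n r^n(A^n)_{xy}$ be the total weight of walks from $x$ to $y$. Its radius of convergence is $r_c=1/\|A\|$, and

$$
G(\omega)=-rW(r),\qquad r=-1/\omega . \tag{S1}
$$

We use one result on random walks, Theorem 1.3(A) of Ref. [4]. It states that the Green function of a symmetric, irreducible, finite-range random walk on a cocompact Fuchsian group, evaluated at its radius of convergence, decays exponentially in the word metric, uniformly in direction.

To apply it, fix a site $o$, let $n_o$ be the order of its stabilizer, and put $Q=\sum_yA_{oy}$. The step distribution $\mu(\gamma)=A_{o,\gamma o}/(n_oQ)$ on $\Lambda$ is symmetric and finitely supported. Its convolution powers are $\mu^{*n}(\gamma)=(A^n)_{o,\gamma o}/(n_oQ^n)$ for $n\ge1$, so it is irreducible. Since the word metric is quasi-isometric to $d$, there is $\alpha>0$ such that

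$$
W_{xy}(r_c)\le Ce^{-\alpha d(x,y)}. \tag{S2}
$$

Set $b=\alpha/3$ and $\ell=2\ln2/b$. By Selberg's lemma, $\Lambda$ has a torsion-free subgroup $\Lambda_0$ of finite index. The quotient of the plane by $\Lambda_0$ is a closed hyperbolic surface.

Cut this surface into pairs of pants along disjoint simple closed geodesics that are *all longer than $\ell$*. To obtain such a decomposition, apply a high power of a pseudo-Anosov map to any pants decomposition. Such a map has no periodic isotopy class of essential simple closed curves, and only finitely many closed geodesics have length at most $\ell$ [16].

We call the lifts of these geodesics *walls* and the regions between them *chambers*. Chambers are convex and are glued along walls in the pattern of a tree. Walls and chambers fall into finitely many $\Lambda_0$-orbits. By the collar lemma, distinct walls are at least some distance $\varepsilon>0$ apart [17]. Any site lying on a wall is assigned to one adjacent chamber, in a $\Lambda_0$-invariant way. A bond may cross many walls, and a chamber may contain no sites.

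A pair of pants consists of two right-angled hexagons glued along three seams [17]. Each chamber is thus a trivalent tree of hexagons, of finitely many shapes. The common perpendicular of two seams of a hexagon is half of a cutting geodesic, so the seams are at least $\ell/2$ apart. A geodesic segment of length $R$ in a chamber therefore crosses at most $2R/\ell+1$ seams. It follows that at most $C\,2^{2R/\ell}=Ce^{bR}$ hexagons of the chamber come within distance $R$ of any one of its points.

Let $Z$ be any set of sites within distance $a$ of one chamber. Each hexagon has boundedly many sites within distance $a$, so at most $Ce^{bR}$ sites of $Z$ lie within distance $R$ of a given site of $Z$. Introduce the submultiplicative norms

$$
\|M\|_s=\sup_u\sum_v|M_{uv}|\,e^{s\,d(u,v)},\qquad s\ge0 .
$$

Since $\alpha=3b$, Eq. (S2) gives

$$
\big\|W(r_c)|_{Z\times Z}\big\|_b\le C, \tag{S3}
$$

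uniformly in the chamber and in $Z$.

## S.II. Self-consistent equation for half-planes

In this section, we derive a fixed-point equation and show that it is analytic at the band edge.

A *half-plane* $h$ is the set of sites in the chambers on one side of a wall. Its *head* is the chamber on that side which touches the wall. Its *children* are the half-planes behind the other walls of the head. We also allow $h$ to be a *root*: the whole lattice, with a chosen chamber as head and the half-planes behind all walls of that chamber as children. In either case, $h$ is the disjoint union of its children and the set $Y_h$ of sites in its head.

Let $\partial h$ be the set of sites in $h$ with a neighbor outside $h$. These sites lie within distance $a$ of the wall of $h$. Define

$$
Z_h=Y_h\cup\bigcup_{h'\text{ child of }h}\partial h'.
$$

Then $\partial h\subset Z_h$, and Eq. (S3) applies to $Z_h$.

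For $0<r\le r_c$, let $W^h(r)$ be the weight of walks that stay in $h$. For a half-plane, let $m_h(r)$ be the restriction of $W^h(r)$ to $\partial h\times\partial h$.

We regard $m=(m_h)$ as a point of the complex Banach space $\mathcal M$ of $\Lambda_0$-invariant families of such matrices, with norm $\sup_h\|m_h\|_0$. The stabilizer of a wall acts cocompactly on it, so the pairs $(h,u)$ with $u\in\partial h$ form finitely many orbits. Moreover, $\Lambda_0$ acts freely on sites. Hence, up to an equivalent norm, $\mathcal M$ is the $\ell^1$ space over orbits of triples $(h,u,v)$ with $u,v\in\partial h$.

By Eq. (S3), the power series for $m(r)$ converges absolutely in $\mathcal M$ at $r_c$. Thus $m(r)$ is continuous on $[0,r_c]$ and differentiable on $[0,r_c)$. We write $m_c=m(r_c)$.

Call a step in $h$ a *crossing* unless both its ends lie in the same child. Both ends of a crossing lie in $Z_h$. Let $B_h$ be the matrix on $Z_h$ that keeps the entries of $A$ belonging to crossings, and put

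$$
D_h[m]=\mathbb 1_{Y_h}\oplus\bigoplus_{h'\text{ child of }h}m_{h'} .
$$

Splitting a walk at its crossings gives, for $m=m(r)$,

$$
W^h|_{Z_h\times Z_h}=U_hD_h,\qquad U_h=\sum_{n\ge0}(rD_hB_h)^n. \tag{S4}
$$

Since $D_h\ge\mathbb 1$, both $U_h$ and its transpose are bounded entrywise by $W(r_c)$. Equation (S3) yields

$$
\|U_h\|_b+\|U_h^T\|_b\le C\qquad(0<r\le r_c). \tag{S5}
$$

In particular, $\mathbb 1-rD_hB_h$ is invertible in the Banach algebra with norm $\|\cdot\|_0$, *including at $r=r_c$*, and its inverse is $U_h$.

Invertibility is an open condition, and there are finitely many orbits of $h$. Therefore

$$
U_h(r,m)=\big(\mathbb 1-rD_h[m]B_h\big)^{-1},\qquad
\Phi(r,m)_h=\big(U_h(r,m)D_h[m]\big)\big|_{\partial h\times\partial h} \tag{S6}
$$

are holomorphic near each point $(r,m(r))\in\mathbb C\times\mathcal M$ with $0<r\le r_c$. The half-plane Green functions solve

$$
m=\Phi(r,m). \tag{S7}
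$$

We also need to propagate across many chambers. For a descendant $h'$ of $h$, and for $u\in Z_h$ and $w\in\partial h'$, let $T_{hh'}(u,w)$ be the weight of walks in $h$ from $u$ to $w$ that either have no steps or enter $h'$ on their last step. If $h'$ is a child, then $T_{hh'}(u,w)=U_h(u,w)$. If, in addition, $h''$ is a descendant of $h'$, splitting a walk at the start of its final stay in $h'$ gives

$$
T_{hh''}=T_{hh'}T_{h'h''}. \tag{S8}
$$

Given sites $x$ and $y$, let $h_0$ be the root whose head contains $x$. Let $h_0\supset h_1\supset\dots\supset h_n$ be the chain of children with $y\in Y_{h_n}$, and let $P_i$ project onto $\partial h_i$. The same splitting gives

$$
W_{xy}=\big(U_{h_0}P_1U_{h_1}\cdots P_nU_{h_n}\big)_{xy},\qquad n\le1+d(x,y)/\varepsilon. \tag{S9}
$$

## S.III. The linearized equation

In this section, we show that $K_r=\partial_m\Phi(r,m(r))$ has a simple leading eigenvalue $\theta(r)$, and that $\theta(r_c)=1$.

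For $f\in\mathcal M$, write $\hat f_h=0_{Y_h}\oplus\bigoplus_{h'}f_{h'}$, with the sum over children. Differentiating Eq. (S6), and using the symmetry of $B_h$ and $m(r)$, we find

$$
(K_rf)_h=\big(U_h\hat f_hU_h^T\big)\big|_{\partial h\times\partial h}. \tag{S10}
$$

Thus $K_r$ has nonnegative entries. By Eq. (S8),

$$
(K_r^nf)_h(u,v)=\sum_{h'}\sum_{w,w'\in\partial h'}T_{hh'}(u,w)\,f_{h'}(w,w')\,T_{hh'}(v,w'), \tag{S11}
$$

where $h'$ runs over the descendants of generation $n$.

**Compactness.** Orthogonal projection onto the wall of $h$ does not increase distances. It maps any other wall, being at least $\varepsilon$ away, onto a segment of uniformly bounded length. Take $u,v\in\partial h$ and $w,w'\in\partial h'$ for one child $h'$. Each of these sites is within $a$ of its own wall, so projecting all four gives

$$
d(u,v)\le d(u,w)+d(w',v)+C .
$$

Combining this with Eqs. (S5) and (S10), we obtain $\|(K_rf)_h\|_b\le C\|f\|_{\mathcal M}$. Only finitely many orbits of triples have $d(u,v)\le R$. Keeping only these rows approximates $K_r$ in norm, within $Ce^{-bR}$, by an operator of finite rank. Hence $K_r$ is compact.

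**Irreducibility.** There is $R_0$ such that all sites of a half-plane $h$ deeper than $R_0$ from its wall are connected within $h$. To see this, join two such sites by a curve that stays deeper than $R_0$, and follow the curve by nearby sites. By connectedness and cocompactness, sites a bounded distance apart are joined by walks of bounded length. These walks stay in $h$ if $R_0$ is large.

We call the connected component of $h$ that contains these sites its *core*. The core of $h$ contains the cores of all its descendants. We call a triple $(h,u,v)$ *live* if both $u$ and $v$ lie in the core. Every half-plane has live triples, because the lattice is connected.

By Eq. (S10), $K_r$ preserves the subspace supported on live triples. If $n\varepsilon>R_0$, all descendants of generation $n$ lie in the core, so the rows of $K_r^n$ at the remaining triples vanish. Thus $K_r$ is block triangular, with a live block and a nilpotent block.

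The live block is irreducible. Indeed, take live triples $(h,u,v)$ and $(h',w,w')$. For a cocompact group, the fixed-point pairs of hyperbolic elements are dense among pairs of points at infinity. Choose an element of $\Lambda_0$ whose attracting point is inside the ideal arc of $h$ and whose repelling point is outside the closed ideal arc of $h'$. A high power of it moves $h'$ to a descendant of $h$ deeper than $R_0+a$.

After this move, $w$ has a neighbor outside $h'$ that lies in the core of $h$. Hence $T_{hh'}(u,w)>0$, and likewise $T_{hh'}(v,w')>0$. By Eq. (S11), some power of $K_r$ has a positive entry between the two triples. Taking the triples equal shows that the spectral radius $\theta(r)$ is positive.

We now use the Perron–Frobenius theorem for Banach lattices [18]. If a compact, positive, irreducible operator has positive spectral radius, then that radius is an algebraically simple eigenvalue with strictly positive right and left eigenvectors.

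Adjoining the nilpotent block preserves simplicity. The right eigenvector extends by zero, and the left eigenvector extends by a finite Neumann series with nonnegative terms. So $\theta(r)$ is a simple eigenvalue of $K_r$, with right and left eigenvectors $e\ge0$ and $\varphi\ge0$ that are strictly positive on live triples. We normalize them by $\varphi(e)=1$.

**Two positive derivatives.** At $(r,m(r))$, and after restriction to $\partial h\times\partial h$,

$$
(\partial_r\Phi)_h=U_hD_hB_hU_hD_h,\qquad
\partial_m^2\Phi[e,e]_h=2r\,U_h\hat e_hB_hU_h\hat e_hU_h^T .
$$

Both expressions are nonnegative. The first sums over walks with one marked crossing. The second sums over walks with two marked stays in children, each weighted by $e$.

For a live triple $(h,u,v)$, there is a walk in $h$ from $u$ to $v$ through the cores of two different children. It contributes positively to both expressions. Therefore

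$$
\varphi(\partial_r\Phi)>0,\qquad\varphi\big(\partial_m^2\Phi[e,e]\big)>0. \tag{S12}
$$

**The eigenvalue at the edge.** For $r<r_c$, differentiating Eq. (S7) gives $m'=\partial_r\Phi+K_rm'$ with $m'\ge0$. Applying $\varphi$ gives $[1-\theta(r)]\,\varphi(m')>0$, so $\theta(r)<1$. As $r\uparrow r_c$, the operator $K_r$ converges in norm to $K=K_{r_c}$. The isolated eigenvalue $\theta(r_c)$ is therefore a limit of eigenvalues of $K_r$, which shows that $\theta(r_c)\le1$.

Suppose that $\theta(r_c)<1$. Then $1-K$ is invertible, and the implicit function theorem continues $m(r)$ holomorphically through $r_c$. The same then holds for $W_{xx}(r)=U_{h_0}(r,m(r))_{xx}$. This contradicts Pringsheim's theorem, by which a power series with nonnegative coefficients is singular at its positive radius of convergence. Hence $\theta(r_c)=1$.

## S.IV. The branch point

In this section, we show that $m$ is a holomorphic function of $k$. All eigenvectors and derivatives of $\Phi$ are now taken at $(r_c,m_c)$.

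Consider the holomorphic map

$$
(r,m)\mapsto\big(m-\Phi(r,m),\ \varphi(m-m_c)\big)\in\mathcal M\times\mathbb C .
$$

Its derivative is

$$
(\dot r,\dot m)\mapsto\big((1-K)\dot m-\dot r\,\partial_r\Phi,\ \varphi(\dot m)\big).
$$

Since $K$ is compact and its eigenvalue $1$ is simple, $1-K$ has kernel $\mathbb Ce$ and range $\ker\varphi$. Because $\varphi(\partial_r\Phi)\ne0$ and $\varphi(e)=1$, the derivative is bijective.

By the inverse function theorem, the solutions of Eq. (S7) near $(r_c,m_c)$ form a single holomorphic curve $(r(\zeta),m(\zeta))$, parametrized by $\zeta=\varphi(m-m_c)$. The curve is real for real $\zeta$, since the map commutes with complex conjugation.

Differentiate Eq. (S7) along this curve at $\zeta=0$. Applying $\varphi$ to the first derivative gives $\dot r=0$, and hence $\dot m=e$. The second derivative reads

$$
(1-K)\ddot m=\ddot r\,\partial_r\Phi+\partial_m^2\Phi[e,e].
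$$

Applying $\varphi$ and using Eq. (S12), we obtain

$$
\ddot r=-\frac{\varphi\big(\partial_m^2\Phi[e,e]\big)}{\varphi(\partial_r\Phi)}<0. \tag{S13}
$$

It follows that

$$
k^2=E_0-\omega=\frac1r-\frac1{r_c}=c^2\zeta^2\,[1+O(\zeta)],\qquad c>0.
$$

The square root $k=-c\zeta\,[1+O(\zeta)]$ is therefore a holomorphic coordinate on the curve.

For $r$ slightly below $r_c$, the physical solution lies on the curve by continuity. It has $\zeta<0$, because $m(r)\le m_c$ and $r\ne r_c$. So it corresponds to $k>0$, and the curve provides its holomorphic continuation to a disk around $k=0$.

## S.V. Continuation and decay of the Green function

In this section, we complete the proof of Eqs. (2) and (3).

Choose $k_1>0$ such that every $U_h$, evaluated on the curve, is holomorphic near the closed disk $|k|\le k_1$, with $\|U_h\|_0\le C$. One radius suffices because there are finitely many orbits of $h$. Equations (S1) and (S9) then continue all $G_{xy}$ to this disk, with

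$$
|G_{xy}|\le Ce^{\beta d(x,y)} \tag{S14}
$$

for some $\beta>0$. By the identity theorem, the continuation equals the resolvent for $\operatorname{Re}k>0$.

The coefficients in Eq. (3) are real, and $\gamma_0=r_cW_{xx}(r_c)>0$. Since $\dot r=0$ and $\dot m=e$, the derivative of $W_{xx}$ with respect to $\zeta$ at zero is $(U_{h_0}\hat e_{h_0}U_{h_0}^T)_{xx}$. This is positive, because some closed walk from $x$ visits the core of a child. Using $G=-rW$ and $k\simeq-c\zeta$, we conclude that $\gamma_1>0$.

To turn Eq. (S14) into decay, we use the two-constants theorem [19]. It states that a bounded-above subharmonic function which is at most $L_1$ on one part of the boundary and at most $L_2$ on the rest is at most $(1-\nu)L_1+\nu L_2$ inside. Here $\nu$ is the harmonic measure of the second part.

In the sector $|\arg k|\le\pi/4$ we have $|\omega|\ge|E_0|$, and hence $|r|\le r_c$. Equation (S2) then gives $|G_{xy}|\le Ce^{-\alpha d(x,y)}$ in this sector.

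On the complementary sector of the disk, let $\nu(k)$ be the harmonic measure of the circular arc. Applying the two-constants theorem to $\log|G_{xy}|$ gives

$$
|G_{xy}|\le C\exp\big\{-[\alpha-(\alpha+\beta)\nu(k)]\,d(x,y)\big\}.
$$

The function $\nu$ does not depend on $x$ or $y$, and it tends to zero as $k\to0$. Choose $k_0$ such that $(\alpha+\beta)\nu\le\alpha/2$ for $|k|<k_0$. This proves Eq. (2) with $\xi_*=1/\alpha$, and completes the proof of the theorem.

## S.VI. Correlation length and collective decay

In this section, we derive Eqs. (6), (7) and (12).

We use a second instance of the two-constants theorem. Let $F$ be a holomorphic vector or matrix function on a closed half-disk of radius $\eta$. Suppose that $\|F\|\le Q_1$ on the diameter and $\|F\|\le Q_2$ on the arc, with $Q_1,Q_2\ge1$. At the point of the symmetry axis at distance $\delta$ from the diameter, the arc has harmonic measure $\frac4\pi\arctan(\delta/\eta)\le2\delta/\eta$. At that point, therefore,

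$$
\|F\|\le Q_1\,Q_2^{2\delta/\eta}. \tag{S15}
$$

All norms in this section are $\ell^2$ norms or the associated operator norms.

### A. Inside the band

Fix $\omega\in I$, and let $\Pi_R$ project onto $\Omega_R$. By the theorem, the entries of $G(z)$ continue from the upper half-plane to a disk around $\omega$, where they are uniformly bounded.

Take the lower half-disk with center $\omega+i/R$ and a small fixed radius $\eta$. On its diameter, the spectral theorem gives

$$
\|G(z)\|\le R,\qquad\|G(z)|x\rangle\|^2=R\,|\operatorname{Im}G_{xx}(z)|\le CR .
$$

On its arc, both $\Pi_RG\Pi_R$ and $\Pi_RG|x\rangle$ have norm at most $C|\Omega_R|\le Ce^{R/\kappa}$. Equation (S15) with $\delta=1/R$ yields

$$
\|\Pi_RG(\omega+i0)\Pi_R\|\le CR,\qquad\|\Pi_RG(\omega+i0)|x\rangle\|^2\le CR. \tag{S16}
$$

The lower bounds follow from current conservation. The function $\psi_y=G_{yx}(\omega+i0)$ solves $(\omega+A)\psi=|x\rangle$ pointwise. Multiply by $\bar\psi_y$, sum over $y\in\Omega_{na}$, and take the imaginary part:

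$$
\sum_{y\in\Omega_{na},\ y'\notin\Omega_{na}}A_{yy'}\operatorname{Im}(\bar\psi_y\psi_{y'})=-\operatorname{Im}G_{xx}(\omega+i0)>0 .
$$

Each bond leaves at most one of the disks $\Omega_{na}$. Summing over $0\le n<\lfloor R/a\rfloor$, we obtain

$$
cR\le\|A\|\;\|\Pi_R\operatorname{Re}\psi\|\;\|\Pi_R\operatorname{Im}\psi\| .
$$

Together with Eq. (S16), this gives

$$
\|\Pi_R\operatorname{Im}\psi\|^2\ge cR. \tag{S17}
$$

Equations (S16) and (S17) prove Eq. (7).

Now set $\omega=\Delta$ and $\mathcal S=\Omega_R$. The matrix $\Gamma$ is positive semidefinite, so $\|\Gamma|x\rangle\|^2\le\Gamma_{\max}\Gamma_{xx}$. Equation (S17) then gives $\Gamma_{\max}\ge cg^2R$, while Eq. (S16) gives $\Gamma_{\max}\le Cg^2R$. Since $\log N=R/\kappa+O(1)$, Eq. (12) follows.

### B. Below the band

For the lower bound in Eq. (6), we use the Combes–Thomas method [20]. Let $\rho(y)=\min\{d(x,y),R\}$ and $\psi=e^{s\rho/2}G(\omega)|x\rangle$, with $s>0$. Then

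$$
\big(\omega+e^{s\rho/2}Ae^{-s\rho/2}\big)\psi=|x\rangle .
$$

The symmetric part of the conjugated hopping matrix is nonnegative and bounded entrywise by $\cosh(sa/2)A$. Taking the inner product with $\psi$ gives

$$
\big[\,|\omega|-|E_0|\cosh(sa/2)\big]\,\|\psi\|^2\le\|\psi\| .
$$

If $\cosh(sa/2)<\omega/E_0$, then $\|\psi\|$ stays bounded as $R\to\infty$. This proves the lower bound.

For the upper bound, let $S_n(k')$ be the norm of the vector of continued entries $G_{xy}(E_0-k'^2)$ with $n\le d(x,y)<n+1$. On the disk we have $S_n\le Ce^{n/2\kappa}$. For $\operatorname{Re}k'\ge1/n$, the frequency is at least $1/n^2$ away from the spectrum, so $S_n\le n^2$.

For $\operatorname{Re}k'<1/n$, apply Eq. (S15) to the left half-disk with center $1/n+i\operatorname{Im}k'$ and radius $k_0/2$. Altogether, for large $n$,

$$
S_n(k')\le Cn^2e^{C_1|k'|n}\qquad(|k'|\le k_0/4). \tag{S18}
$$

Now fix $\omega=E_0-k^2$ with $0<k<k_0/8$, and take any $0<s<1/\xi(\omega)-1/\kappa$. On the part of the circle $|k'|=2k$ with $|\arg k'|\le\pi/6$, we have $|E_0-k'^2|\ge|\omega|$. Termwise comparison in Eq. (S1) gives $S_n(k')\le S_n(k)\le C_se^{-sn/2}$ there.

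This part is one sixth of the circle, and on the rest we use Eq. (S18). Since $\log S_n$ is subharmonic,

$$
\log S_n(0)\le O(\log n)+n\,(2C_1k-s/12).
$$

On the other hand, monotone convergence and $\gamma_1>0$ give

$$
\sum_nS_n(0)^2=\lim_{\omega\uparrow E_0}\big[-\partial_\omega G_{xx}(\omega)\big]=\infty .
$$

Hence $s\le24C_1k$, which proves the upper bound in Eq. (6).

## S.VII. Spontaneous emission

In this section, we derive Eqs. (10) and (11). The arguments are of the usual weak-coupling type [21], and the theorem supplies the regularity that they require.

In the single-excitation sector, the qubit block of the resolvent of $\hat H$ is

$$
F(z)=\big[z-\Delta-g^2G_{\mathcal S}(z)\big]^{-1}.
$$

### A. One qubit

Put $w=\Delta+g^2G_{xx}(\Delta+i0)$, and fix a compact interval $J\subset I$ with $\Delta$ in its interior. On $J$, the function $G_{xx}(\omega+i0)$ is Lipschitz and its imaginary part is at most $-c$. The spectral measure of the excited qubit therefore has density $-\operatorname{Im}F(\omega+i0)/\pi$ on $J$.

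Both $|F(\omega+i0)|^{-1}$ and $|\omega-w|$ are at least $c\,(|\omega-\Delta|+g^2)$ on $J$. Consequently,

$$
\int_J\Big|F(\omega+i0)-\frac1{\omega-w}\Big|\,d\omega
\le C\int_J\frac{g^2\,|\omega-\Delta|}{(|\omega-\Delta|+g^2)^2}\,d\omega
\le Cg^2\log\frac1g .
$$

The Lorentzian density $-\operatorname{Im}(\omega-w)^{-1}/\pi$ has weight $O(g^2)$ outside $J$. Both measures have total weight one, so their total variation distance is $O(g^2\log(1/g))$. Their Fourier transforms for $t\ge0$ are $\chi(t)$ and $e^{-iwt}$, which proves Eq. (10).

### B. Several qubits

For $\operatorname{Im}z>0$,

$$
g^2F(\Delta+g^2z)=\big[z-G_{\mathcal S}(\Delta+g^2z)\big]^{-1}\ \longrightarrow\ \big[z-G_{\mathcal S}(\Delta+i0)\big]^{-1}
$$

as $g\to0$. The limiting inverse exists because $-\operatorname{Im}G_{\mathcal S}(\Delta+i0)$ is positive semidefinite.

The expectation of the left side in any unit vector is the Stieltjes transform of a probability measure, namely the spectral measure of $(\hat H-\Delta)/g^2$. The limit behaves as $1/z$ at infinity. These measures therefore converge weakly, and their Fourier transforms converge pointwise.

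By uniqueness of the Laplace transform, the limiting Fourier transform for $\tau\ge0$ is the expectation of $e^{-i\tau G_{\mathcal S}(\Delta+i0)}$. Polarization gives Eq. (11).
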